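\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\mi}{\operatorname{mi}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The number of minimal left ideals]
{The number of minimal left ideals in an enveloping semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of minimal left ideals in the enveloping semigroup of a
metric flow is finite, $\aleph_0$, $\cc$ or $2^{\cc}$, and that it is less than
$2^{\cc}$ exactly when the proximal equivalence relation attached to each of these
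ideals is a $G_\delta$ set. Every one of these values is attained by a minimal
subshift which is at most four-to-one over an odometer, and $2^{\cc}$ is attained
by a primitive substitution. This answers a question of E. and Y. Glasner.
We also strengthen, in two directions, their theorem that a metric minimal flow with
fewer than $2^{\cc}$ minimal left ideals is PI. First, it suffices that the relation
attached to a single ideal be analytic. Second, metrizability can be dropped when the
acting group is separable or Lindel\"of, and it can be dropped for all groups if
$2^{\cc}$ is replaced by $2^{\aleph_1}$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{flow} $(X,G)$ is a continuous action of a topological group $G$ on a nonempty
compact Hausdorff space $X$. It is a \emph{cascade} when $G=\Z$. Its enveloping
semigroup $E=E(X,G)$ is the pointwise closure in $X^X$ of the maps $x\mapsto gx$.
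We write $\mi(X,G)$ for the number of minimal left ideals of $E$, and $\cc$ for
$2^{\aleph_0}$. A minimal flow is \emph{strictly PI} if it can be built from the
one point flow by proximal extensions, equicontinuous extensions and inverse limits.
It is \emph{PI} if it has a strictly PI proximal extension.

Glasner \cite{Gl-75} proved that a metric minimal flow with finitely many minimal left
ideals is PI. McMahon \cite{M} weakened the hypothesis to $\mi(X,G)<2^{\aleph_1}$, and
E. and Y. Glasner \cite{GG} weakened it to $\mi(X,G)<2^{\cc}$. The last paper also
uses generic skew products to obtain metric minimal PI cascades with $2^n$, $\cc$ and
$2^{\cc}$ minimal left ideals, and it leaves open whether every finite number, and
$\aleph_0$, can occur. The Morse system and other bijective substitutions have two
minimal left ideals \cite{HJ,S,KY}. The size of the groups inside these ideals is
studied in \cite{Kel}.

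Our first two theorems determine the range of $\mi$. To a minimal left ideal $I$ we
attach the equivalence relation
$$
P_I=\{(x,y)\in X^2: px=py \text{ for all } p\in I\}.
$$

\begin{main}\label{A}
Let $(X,G)$ be a metric flow, minimal or not. Then
$$
\mi(X,G)\in\{1,2,3,\dots\}\cup\{\aleph_0,\ \cc,\ 2^{\cc}\}.
$$
Moreover, the following are equivalent: {\rm(i)} $\mi(X,G)<2^{\cc}$;
{\rm(ii)} every $P_I$ is a $G_\delta$ set; {\rm(iii)} every $P_I$ is analytic.
\end{main}

\begin{main}\label{B}
For each cardinal $\kappa$ in this list there is a minimal, strictly PI subshift $X$,
at most four-to-one over the dyadic odometer, with $\mi(X,\Z)=\kappa$.
For $\kappa=2^{\cc}$ one can take the subshift of the primitive substitution
$$
a\mapsto cdcd,\qquad b\mapsto dcdc,\qquad c\mapsto aaac,\qquad d\mapsto bbbd .
$$
For $\kappa>1$, ``four'' cannot be replaced by ``three''.
\end{main}

No form of the continuum hypothesis is assumed. In particular, when
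$\cc<2^{\aleph_1}<2^{\cc}$ the value $2^{\aleph_1}$ does not occur, although it is
listed in the summary in the introduction of the arXiv version of \cite{GG}.

By Theorem \ref{A}, the hypothesis of the PI theorem of \cite{GG} says that \emph{all}
the relations $P_I$ are analytic. In fact one is enough.

\begin{main}\label{C}
Let $(X,G)$ be a metric minimal flow. If $P_I$ is analytic for some minimal left
ideal $I$, then $(X,G)$ is PI. This holds in particular if some element of a minimal
left ideal is a Borel map.
\end{main}

The last assertion contains the fact that tame metric minimal flows are PI \cite{Gl-18}.
Finally, the theorems of \cite{Gl-75,M,GG} assume that $X$ is metrizable. We remove this
assumption. (For tame flows, Basso and Zucker \cite{BZ} removed metrizability from a
related theorem by a different, set-theoretic method.)

\begin{main}\label{D}
Let $(X,G)$ be a minimal flow, not necessarily metrizable, which is not PI.
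Then $\mi(X,G)\ge 2^{\aleph_1}$. If $G$ is separable or Lindel\"of, or if $X$ is
metrizable, then $\mi(X,G)\ge 2^{\cc}$.
\end{main}

Thus, under the continuum hypothesis, the theorem of \cite{GG} holds for all minimal
flows. We have not been able to decide whether this is so without any set-theoretic
assumption. What remains open is the case where $2^{\aleph_1}<2^{\cc}$, $X$ is not
metrizable, and $G$ is neither separable nor Lindel\"of.

Several ideas are borrowed. The first half of the proof of Theorem \ref{A} is modelled
on the Bourgain--Fremlin--Talagrand dichotomy \cite{BFT}, whose dynamical form \cite{GM}
concerns the cardinality of $E$ itself. The second half uses the $G_0$-dichotomy of
\cite{KST}, which was applied to proximality in \cite{GGM}. Theorems \ref{C} and \ref{D}
use the device known as Ellis' trick. Producing ideals from a large, generic family of
points is the method of \cite{M,GG}, and the cardinal $\lambda$ of Section \ref{nonmetric}
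was suggested by Shapirovskii's use of $\pi$-character \cite{Sh}.

\section{Minimal left ideals and collapsible sets}\label{coll}

We use the following standard facts (see \cite{Au,Gl-PF}). Every left ideal of $E$
contains a minimal one. A minimal left ideal $I$ contains idempotents, and $I=Ep$ for
every $p\in I$. A point of a power of $X$ which is fixed by an idempotent of $I$ is almost
periodic. If $X$ is minimal, each point of $X$ is fixed by some idempotent of $I$.
Given an idempotent $u\in I$ and a minimal left ideal $J$, there is an idempotent
$u'\in J$ with $uu'=u'$ and $u'u=u$, and hence with the same range as $u$.

Say that $p\in E$ \emph{collapses} a set $S\subset X^2$ if $px=py$ for all $(x,y)\in S$,
and call $S$ \emph{collapsible} if such a $p$ exists. By compactness, $S$ is collapsible
iff all its finite subsets are. The next lemma is essentially classical
(compare \cite{Au-60}).

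\begin{lem}\label{max}
The map $I\mapsto P_I$ is a bijection from the minimal left ideals onto the maximal
collapsible sets. For every $p\in I$ we have $P_I=\{(x,y):px=py\}$.
\end{lem}

\begin{proof}
The last assertion holds because $I=Ep$. If $p\in E$ collapses $S$, then $S\subset P_I$
for any minimal left ideal $I\subset Ep$. It remains to see that $P_I\subset P_J$ implies
$I=J$. Take an idempotent $v\in I$ and $q\in J$. For each $x$ we have $(x,vx)\in P_I$, so
$qx=qvx$. Hence $q=qv\in I$, and $I=J$.
\end{proof}

When $X$ carries a metric $d$, we put
$$
\delta\big((x_1,y_1),\dots,(x_k,y_k)\big)=\inf_{g\in G}\ \max_{i\le k} d(gx_i,gy_i).
$$
This function is upper semicontinuous, it does not decrease when pairs are added, and it
vanishes exactly on the collapsible tuples. So the collapsible $k$-tuples form a
$G_\delta$ subset of $(X^2)^k$.

\section{A metric flow has countably many, $\cc$ or $2^{\cc}$ minimal left ideals}

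Throughout this section $X$ is metric.

\begin{prop}\label{upper}
If some $P_I$ is not a $G_\delta$ set, then $\mi(X,G)=2^{\cc}$.
\end{prop}

\begin{proof}
For $k,n\ge1$ consider the compact set
$$
C_{k,n}=\{(z,t)\in X^2\times (X^2)^k:\delta(z,t)\ge 1/n\}.
$$
Let $A$ be the set of its points with $z\in P_I$, and $B$ the set of its points with
$t\in (P_I)^k$. These sets are disjoint. Define
$$
L_0=C_{k,n},\qquad L_{\alpha+1}=\ol{A\cap L_\alpha}\cap\ol{B\cap L_\alpha},
$$
taking intersections at limit ordinals. The sequence stabilizes at a countable ordinal
$\rho$.

Suppose that $L_\rho=\emptyset$ for all $k,n$. The set
$$
H_{k,n}=\bigcup_{\alpha<\rho}\big(L_\alpha\setminus\ol{A\cap L_\alpha}\big)
$$
is then $\sigma$-compact, contains $B$ and misses $A$. If $(z,t)\in H_{k,n}$ then
$z\notin P_I$. Conversely, if $z\notin P_I$, then by the maximality of $P_I$ there are
$k$, $n$ and $t\in(P_I)^k$ with $\delta(z,t)\ge1/n$, and so $(z,t)\in H_{k,n}$. Thus
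$X^2\setminus P_I$ is the union of the projections of the sets $H_{k,n}$. This makes $P_I$
a $G_\delta$ set, contrary to our assumption.

So for some $k,n$ the set $L=L_\rho$ is nonempty. Both $A\cap L$ and $B\cap L$ are dense in
$L$, and hence $L$ is perfect. For $l=(z,t)\in L$ let $l(0)=\{z\}$, and let $l(1)$ be the set
of entries of $t$. For each $j$ and each $\sigma\in\{0,1\}^j$, the set
$$
\{(l_1,\dots,l_j)\in L^j:\ l_1(\sigma_1)\cup\dots\cup l_j(\sigma_j)\text{ is collapsible}\}
$$
is a $G_\delta$. It is dense, since it contains a product of copies of $A\cap L$ and
$B\cap L$. By the Kuratowski--Mycielski theorem \cite[19.1]{Ke} there is a Cantor set
$\Xi\subset L$ such that every tuple of distinct points of $\Xi$ lies in all the
corresponding sets. Then $S_f=\bigcup_{l\in\Xi}l(f(l))$ is collapsible for every
$f:\Xi\to\{0,1\}$, whereas $S_f\cup S_{f'}$ is not collapsible for $f\ne f'$.
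Lemma \ref{max} gives $2^{\cc}$ minimal left ideals. There are no more, as
$|X^X|\le2^{\cc}$.
\end{proof}

We recall the $G_0$-dichotomy \cite[Section 6]{KST}. There is a graph $G_0$ on $2^\N$ such
that every nonmeager set with the Baire property contains an edge of $G_0$, and such that
every analytic graph on a Polish space either has a Borel coloring with countably many
colors or admits a continuous homomorphism from $G_0$.

\begin{prop}\label{lower}
If every $P_I$ is a $G_\delta$ set, then $\mi(X,G)\le\aleph_0$ or $\mi(X,G)=\cc$.
\end{prop}

\begin{proof}
There are only $\cc$ sets of type $G_\delta$, so $\mi(X,G)\le\cc$. Let
$\mathcal S\subset(X^2)^\N$ be the set of sequences with collapsible range. It is a
$G_\delta$, hence a Polish space. Join two elements of $\mathcal S$ by an edge if the union
of their ranges is not collapsible. This defines an $F_\sigma$ graph.

Suppose first that this graph has a coloring with countably many colors. For each $I$ there
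is a color $n(I)$ such that every countable subset of $P_I$ lies in the range of some
$s\in (P_I)^\N$ of color $n(I)$. Indeed, otherwise choose a counterexample for each color,
and consider the color of an enumeration of their union. If $I\ne J$, there are finite
subsets of $P_I$ and of $P_J$ whose union is not collapsible. They extend to adjacent
sequences of colors $n(I)$ and $n(J)$, so $n(I)\ne n(J)$. Thus $\mi(X,G)\le\aleph_0$.

Otherwise there is a continuous homomorphism $h:2^\N\to\mathcal S$ from $G_0$. Call a subset
or a tuple of $2^\N$ \emph{admissible} if the union of the ranges of the sequences $h(c)$,
for $c$ in it, is collapsible. Singletons are admissible, and the admissible $k$-tuples form
a $G_\delta$ set. Every admissible set is contained in $h^{-1}((P_I)^\N)$ for some $I$. The
latter is a $G_\delta$ set containing no edge of $G_0$. Hence \emph{every admissible set is
nowhere dense}.

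A \emph{box} is a finite product $U=O_1\times\dots\times O_k$ of nonempty clopen subsets of
$2^\N$. It is \emph{good} if the admissible tuples are dense in it. A box \emph{extends} $U$
if it has at least $k$ factors and its first $k$ factors are contained in $O_1,\dots,O_k$
respectively. We claim that each good box $U$ has good extensions $U',U''$ such that
$U'\times U''$ contains no admissible tuple. If all the powers $U^{2^j}$ were good, the
admissible tuples would be comeager in $O_1^n$ for every $n$. A generic sequence in $O_1^\N$
would then be admissible and dense in $O_1$, which is impossible. So for some $j$ the box
$V=U^{2^j}$ is good and $V\times V$ is not. Suitable boxes $U',U''\subset V$ prove the claim.

Starting from the good box $2^\N$, use the claim to build a binary tree of good boxes. At
level $n$, before splitting again, shrink each box so that for all its points
$(c_1,\dots,c_k)$ the tuple of pairs $(h(c_i)_j)_{i\le k,\,j\le n}$ has $\delta<1/n$. This is
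possible because the condition is open and holds at admissible tuples. Along each branch
choose $c_i$ in the intersection of the $i$-th factors. The resulting set $\{c_i\}$ is
admissible, and the union of the sets coming from two different branches is not.
By Lemma \ref{max}, $\mi(X,G)\ge\cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The two propositions give the list of values, and Proposition \ref{upper} gives
(i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial, and
(iii)$\Rightarrow$(i) holds because there are only $\cc$ analytic sets.
\end{proof}

\section{One analytic relation forces PI}\label{one}

The canonical PI tower of a minimal flow does not depend on the topology of $G$. We may
therefore use the algebraic theory of the discrete group $G$, which we now recall from
\cite[Chapters IX and X]{Gl-PF} and \cite{EGS}. It requires no metrizability.

Let $M$ be a minimal left ideal of $\beta G$, let $u\in M$ be an idempotent, and let
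$\GG$ be the group $uM$. Right multiplication by an element of $\GG$ is an automorphism of
the flow $M$. For $p\in\beta G$ and $B\subset M$, let $p\circ B$ be the set of limits of nets
$g_ib_i$ with $g_i\to p$ and $b_i\in B$. Then
$$
pB\subset p\circ B=p\circ\ol B,\qquad p\circ(q\circ B)=(pq)\circ B .
$$
If an open set $O$ meets $p\circ B$, then $\{g:gB\cap O\ne\emptyset\}$ belongs to the
ultrafilter $p$. The operator $B\mapsto\GG\cap(u\circ B)$ is the closure operator of a
topology on $\GG$, the \emph{$\tau$-topology}. It is compact and $T_1$, and translations are
homeomorphisms. Bars will always denote ordinary closures.

\begin{thm}[\cite{EGS,Gl-PF}]\label{EGS}
There is a $\tau$-closed subgroup $F=\GG_\infty$ of $\GG$ with the following properties.
\begin{enumerate}
\item Every nonempty relatively $\tau$-open subset of $F$ is $\tau$-dense in $F$.
\item If $X$ is a minimal flow and $x_0\in uX$, then $X$ is PI iff $Fx_0=\{x_0\}$.
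\end{enumerate}
\end{thm}

By (1), $F$ is not a finite union of proper $\tau$-closed subsets. Following Ellis, fix a
minimal nonempty closed set $Q\subset\ol F$ which is invariant under right multiplication by
$F$. The group $F$ acts minimally on $Q$. For $q\in Q$ we have
$uq\in\GG\cap(u\circ F)=F$.

\begin{proof}[Proof of Theorem \ref{C}]
Choose $M$ so that the canonical map $\beta G\to E$ sends it onto $I$, and fix $x_0\in uX$.
Suppose that $X$ is not PI. Put
$$
C_0=\{\alpha\in F:\alpha x_0=x_0\},\qquad
C_n=\{\alpha\in F:\delta(\alpha x_0,x_0)\ge1/n\}\quad(n\ge1).
$$
Each of these sets has the form $\{\alpha\in F:(\alpha x_0,x_0)\in K\}$ with $K\subset X^2$
closed and invariant. Since $ux_0=x_0$, it is therefore $\tau$-closed. Each is a proper
subset of $F$: for $C_0$ this is Theorem \ref{EGS}(2), and $u\notin C_n$ for $n\ge1$.

Let $D_0=\{x:(x,x_0)\in P_I\}$. For $n\ge1$ let $D_n$ be the set of $x$ such that
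$\delta((x,x_0),t)\ge1/n$ for some finite tuple $t$ of elements of $P_I$. These sets are
analytic, and they cover $X$ by the maximality of $P_I$. If $n\ge1$ and $x\in D_n$, then
$d(px,px_0)\ge1/n$ for all $p\in I$, in particular for $p=gu$ with $g\in G$. Thus the sets
$$
N_n=\{q\in Q:qx_0\in D_n\}\qquad(n\ge0)
$$
cover $Q$ and satisfy $uN_n\subset C_n$.

Each $N_n$ is obtained from closed subsets of $Q$ by the Suslin operation, so it has the
Baire property \cite[25.7 and 29.14]{Ke}. Hence some $N_n$ is comeager in a nonempty open
subset of $Q$. By minimality there are $\beta_1,\dots,\beta_l\in F$ such that
$N=\bigcup_jN_n\beta_j$ is comeager in $Q$. The set $C=\bigcup_jC_n\beta_j$ is a proper
$\tau$-closed subset of $F$, and $uN\subset C$.

Any finitely many of the sets $N\gamma$, $\gamma\in F$, have a common point. So the same is
true of the sets $C\gamma$. By $\tau$-compactness, some $\alpha$ lies in $C\gamma$ for all
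$\gamma\in F$. Then $F=\alpha F\subset C$, a contradiction.

Finally, if $p\in I$ is a Borel map, then $P_I=\{(x,y):px=py\}$ is Borel.
\end{proof}

\begin{rmk}
The hypothesis of Theorem \ref{C} is strictly weaker than $\mi(X,G)<2^{\cc}$. The flow on
the Cantor set in \cite[Section 4]{GG} has $2^{\cc}$ minimal left ideals, and some of its
minimal idempotents are Borel maps.
\end{rmk}

\section{Non PI-flows on arbitrary compact spaces}\label{nonmetric}

In this section $(X,G)$ is a minimal flow which is not PI. We keep the notation $M,u,F,Q$ of
Section \ref{one}. Let $I$ and $\hat F$ be the images of $M$ and $F$ in $E=E(X,G)$. By
Theorem \ref{EGS}, the group $\hat F$ is nontrivial. For a set $S$ put
$$
W_S=\ol{G\hat F^S}\subset I^S,
$$
where $G$ acts diagonally, and write $W_k$ when $S=\{1,\dots,k\}$. The semigroup $E$ acts on
$W_S$ by left multiplication, and $\hat F^S$ acts on it by automorphisms, by right
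multiplication. The points of $\hat F^S$ are almost periodic. A map $S'\to S$ induces a
homomorphism $W_S\to W_{S'}$, which is onto if the map is injective.

\begin{lem}\label{W}
\begin{enumerate}
\item Each $W_k$ is topologically transitive.
\item Every nonempty closed invariant subset of $W_S$ meets $\hat F^S$.
\item For $S'\subset S$, the projection to $W_{S'}$ of a nonempty open subset of $W_S$ has
nonempty interior.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove (1) and (2) for the flows $\ol{GF^S}\subset M^S$, which map onto $W_S$.

(1) Take $q\in Q$ and put $v=q(uq)^{-1}$, so that $v\in Q$ and $uv=u$. Let $O\subset M$ be
an open set meeting $vF$, and put $B=\{\alpha\in F:v\alpha\in O\}$. Finitely many right
translates of $O$ by elements of $F$ cover $Q$, so finitely many right translates of $B$
cover $F$. Hence $B$ is $\tau$-dense in $F$, and
$$
F\subset u\circ B=u\circ(uvB)\subset u\circ(u\circ vB)=u\circ(O\cap vF).
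$$
Now $G(vF)^k$, like $GF^k$, is a dense subset of $\ol{GF^k}$, because $u(vf)=f$ for
$f\in F^k$. So, after translating, two given nonempty open subsets of $\ol{GF^k}$ contain the
traces of open boxes $\prod O_j$ and $\prod O'_j$, where each $O_j$ meets $vF$ and each
$O'_j$ meets $F$. The $k$ sets $\{g:g(O_j\cap vF)\cap O'_j\ne\emptyset\}$ belong to the
ultrafilter $u$. A common element moves a point of the first open set into the second.

(2) Let $w\in\ol{GF^S}$. For some $p\in\beta G$, all the coordinates $w_s$ lie in
$p\circ F\subset(pu)\circ F$. Let $\gamma=(upu)^{-1}\in\GG$. Then
$\gamma w_s\in\GG\cap(u\circ F)=F$ for all $s$, and $\gamma w\in\ol{Gw}$.

(3) By (2), the joint action of $G$ and $\hat F^S$ on $W_S$ is minimal. A nonempty open set
contains a closed set $L$ with nonempty interior, and finitely many translates of $L$ cover
$W_S$. So finitely many translates of the projection of $L$ cover $W_{S'}$, and this closed
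set must have interior.
\end{proof}

Let $\mu$ be an infinite cardinal. Call a nonempty closed invariant set $K\subset W_k$
\emph{$\mu$-accessible} if there is a family of at most $\mu$ nonempty open subsets of $W_k$
such that every neighborhood of $K$ contains one of them. An orbit closure which meets the
closure of every member of such a family meets $K$.

Let $\lambda$ be the least infinite cardinal for which some $W_k$ has a \emph{proper}
$\lambda$-accessible subset. It exists, since the diagonal is a proper subset of $W_2$.
The minimality of $\lambda$ will serve as a substitute for the Baire category theorem.

\begin{lem}\label{spread}
Let $\mathcal C$ be a downward directed family of fewer than $\lambda$ nonempty open subsets
of $W_k$, and let $U\subset W_k$ be nonempty and open. Then there is $g\in G$ with
$gC\cap U\neq\emptyset$ for all $C\in\mathcal C$.
\end{lem}

\begin{proof}
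For finite $\mathcal C$ this is topological transitivity. If $\mathcal C$ is infinite, the
proper closed invariant set $K=W_k\setminus GU$ is either empty or not
$|\mathcal C|$-accessible. In both cases some open $V\supset K$ contains no member of
$\mathcal C$. By compactness, $W_k\setminus V\subset\bigcup_{g\in B}g^{-1}U$ for a finite
$B\subset G$. Each member of $\mathcal C$ meets one of these sets $g^{-1}U$. As $\mathcal C$
is directed, a single $g$ serves for all of them.
\end{proof}

\begin{lem}\label{empty}
For some $m$ and $r$ there are $\lambda$-accessible sets $K_1,\dots,K_r\subset W_m$ with
empty intersection.
\end{lem}

\begin{proof}
Let $K\subset W_k$ be proper and $\lambda$-accessible. It omits some $f\in\hat F^k$.
Replacing $K$ by $Kf^{-1}$, we may assume that it omits a point of the diagonal of $I^k$.
The diagonal is minimal, so $K$ is disjoint from it. Cover $I$ by finitely many, say $c$,
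open sets $O$ with $O^k\cap K=\emptyset$, and put $m=c(k-1)+1$. Each choice of $k$ of the $m$
coordinates defines a projection of $W_m$ onto $W_k$. The preimages of $K$ under these
projections are $\lambda$-accessible, as the projections are closed and onto. They have no
common point, because any point of $I^m$ has $k$ coordinates in one member of the cover.
\end{proof}

\begin{lem}\label{prod}
If $K\subset W_a$ and $K'\subset W_b$ are $\lambda$-accessible, then so is
$K*K'=(K\times K')\cap W_{a+b}$.
\end{lem}

\begin{proof}
The set $K*K'$ is nonempty by Lemma \ref{W}(2). Let $\mathcal O$ and $\mathcal O'$ be
witnessing families for $K$ and $K'$. For $O\in\mathcal O$ choose $f_O\in\hat F^a$ whose
orbit meets $O$. Since $f_O$ is almost periodic, there is a finite $B_O\subset G$ with
$Gf_O\subset\bigcup_{h\in B_O}h^{-1}O$. We claim that the nonempty sets of the form
$$
(O\times hO')\cap W_{a+b}\qquad(O\in\mathcal O,\ O'\in\mathcal O',\ h\in B_O)
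$$
are a witnessing family for $K*K'$.

By compactness, a neighborhood of $K*K'$ contains $(V\times V')\cap W_{a+b}$ for some open
$V\supset K$ and $V'\supset K'$. Choose $O\in\mathcal O$ inside $V$, and then
$O'\in\mathcal O'$ inside $\bigcap_{h\in B_O}h^{-1}V'$, which is a neighborhood of the
invariant set $K'$. Pick $gf'\in O'$ with $g\in G$ and $f'\in\hat F^b$, and pick $h\in B_O$
with $hgf_O\in O$. Then $hg(f_O,f')$ lies in $(O\times hO')\cap W_{a+b}$, and
$O\times hO'\subset V\times V'$.
\end{proof}

From now on fix $m$ and $K_1,\dots,K_r$ as in Lemma \ref{empty}. Let $\Xi=2^\N$ if
$\lambda=\aleph_0$, and let $\Xi=\lambda$ otherwise. We regard a point of $W_{\Xi\times m}$
as a family $(w_\xi)_{\xi\in\Xi}$ of points of $W_m$.

\begin{prop}\label{indep}
There is $w\in W_{\Xi\times m}$ such that for every $f:\Xi\to\{1,\dots,r\}$ some $p\in E$
satisfies $pw_\xi\in K_{f(\xi)}$ for all $\xi\in\Xi$.
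\end{prop}

\begin{proof}
By Lemma \ref{prod}, each set $K_{i_1}*\dots*K_{i_n}\subset W_{nm}$ has a witnessing family
of size at most $\lambda$. Call the members of these families \emph{targets}. There are at
most $\lambda$ targets in all. By the compactness of $E$ it suffices to find $w$ such that
\begin{equation}\label{task}
G(w_{\xi_1},\dots,w_{\xi_n})\cap\ol U\ne\emptyset
\end{equation}
for every target $U\subset W_{nm}$ and all distinct $\xi_1,\dots,\xi_n\in\Xi$.

Suppose that $\lambda>\aleph_0$. List the requirements \eqref{task} as
$(s_\alpha,U_\alpha)$, $\alpha<\lambda$, where $s_\alpha$ is the tuple of indices. We choose
$g_\alpha\in G$ recursively so that the open sets
$$
O_\alpha=\{w\in W_{\Xi\times m}:g_\alpha w_{s_\alpha}\in U_\alpha\}
$$
have the finite intersection property. At stage $\alpha$, project the finite intersections of
the earlier sets (including the whole space) to the coordinates $s_\alpha$, and take
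interiors. By Lemma \ref{W}(3) this gives a downward directed family of fewer than $\lambda$
nonempty open sets, and Lemma \ref{spread} supplies $g_\alpha$. Any
$w\in\bigcap_\alpha\ol{O_\alpha}$ is as required.

Suppose that $\lambda=\aleph_0$, and enumerate the targets. We construct open sets
$O_\sigma\subset I^m$, indexed by the finite binary words, with
$O_{\sigma0},O_{\sigma1}\subset O_\sigma$, so that for every $l$:
\begin{enumerate}
\item[(a)] the box $\prod_{|\sigma|=l}O_\sigma$ meets $W_{2^l\times m}$;
\item[(b)] if $U\subset W_{nm}$ is one of the first $l$ targets and
$\sigma_1,\dots,\sigma_n$ are distinct words of length $l$, then some $g\in G$ maps
$W_{nm}\cap\prod_i\ol{O_{\sigma_i}}$ into $U$.
\end{enumerate}
Start with $O_\emptyset=I^m$. To pass to the next level, first put
$O_{\sigma0}=O_{\sigma1}=O_\sigma$. Then (a) persists, since coordinates may be duplicated.
Treat the finitely many instances of (b) one at a time. By Lemma \ref{W}(1) there are a point
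of $W_{2^l\times m}$ in the current box and an element $g$ which sends the relevant
coordinates of this point into $U$. Shrink the box around that point. At the end, (a) and
compactness give $w\in W_{\Xi\times m}$ with $w_\xi\in\ol{O_{\xi|l}}$ for all $\xi$ and $l$.
By (b), this point satisfies \eqref{task}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Given $f:\Xi\to\{1,\dots,r\}$, take $p$ as in Proposition \ref{indep} and a minimal left
ideal $J_f\subset Ep$. Then $J_fw_\xi\subset K_{f(\xi)}$ for all $\xi$.

By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}, a product of $2^{|\Xi|}$
copies of $\{1,\dots,r\}$ has a dense subset indexed by $\Xi$. Its coordinates are
$2^{|\Xi|}$ functions $f:\Xi\to\{1,\dots,r\}$, any $r$ of which take all $r$ values at some
common $\xi$. Since $\bigcap_iK_i=\emptyset$, no $r$ of these functions have the same $J_f$.
Hence $\mi(X,G)\ge2^{|\Xi|}$. This is at least $2^{\aleph_1}$, and it equals $2^{\cc}$ if
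$\lambda=\aleph_0$.

It remains to show that $\lambda=\aleph_0$ under the additional hypotheses. Choose
$x_0\in uX$, $\alpha\in F$ and $\varphi\in C(X)$ with $\varphi(\alpha x_0)\ne\varphi(x_0)$.
The set $\{\varphi\circ g:g\in G\}$ is norm separable. This is clear if $X$ is metrizable.
Otherwise it holds because this metric space is a continuous image of $G$, with its original
topology. Therefore
$$
\{(p,q)\in W_2:\varphi(gpx_0)=\varphi(gqx_0)\text{ for all }g\in G\}
$$
is a nonempty, proper, closed, invariant $G_\delta$ subset of $W_2$. It has a countable base
of neighborhoods, so it is $\aleph_0$-accessible.
\end{proof}

\section{Cascades with a prescribed number of minimal left ideals}\label{examples}

Let $Z$ be the group of $2$-adic integers, with the odometer map $z\mapsto z+1$. We write its
elements in base $4$. Sequences of $0$'s and $1$'s are added modulo $2$. Given a nonempty
compact nowhere dense set $D\subset Z$, define a locally constant function on $Z\setminus D$ by
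$$
f(z)=\min\{k\ge1:z\notin D+4^kZ\}\pmod 2 .
$$
We consider sets $D$ with the following properties.
\begin{enumerate}
\item[(D1)] The function $f$ takes both values in every neighborhood of every point of $D$.
\item[(D2)] If $d,d+n\in D$ with $n\in\Z$, then $f(z)=f(z+n)$ for all $z$ near $d$ at which
both sides are defined.
\item[(D3)] $D+a\ne D$ for every nonzero $a\in Z$.
\end{enumerate}

Put $H(z)=\{n\in\Z:z+n\in D\}$. Call $z$ \emph{singular} if $H(z)\ne\emptyset$, and
\emph{regular} otherwise. The regular points are dense. For $i=0,1$ let
$y^i(z)\in\{0,1\}^\Z$ be the sequence which equals $f(z+n)$ at $n\notin H(z)$ and equals $i$
on $H(z)$. Set
$$
Y=\{y^i(z):z\in Z,\ i=0,1\},\qquad
X=\{x\in\{0,1\}^\Z:(x_{n+1}-x_n)_{n\in\Z}\in Y\}.
$$

\begin{lem}
The set $Y$ is a minimal subshift, and $y^i(z)\mapsto z$ is a well defined almost one-to-one
homomorphism of $Y$ onto $Z$.
\end{lem}

\begin{proof}
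Let $\tilde Y$ be the closure in $Z\times\{0,1\}^\Z$ of $\{(z,y^0(z)):z\text{ regular}\}$.
By (D2), every point of $\tilde Y$ has the form $(z,y^i(z))$. By (D1), all such points occur.
A nonempty closed invariant subset of $\tilde Y$ projects onto $Z$, so it contains all the
points over regular $z$. Hence $\tilde Y$ is minimal.

Suppose that $(z,y)$ and $(z+a,y)$ both lie in $\tilde Y$. By minimality, translation by $a$
in the first coordinate preserves $\tilde Y$. Now $D$ is the set of $z$ over which $y_0$ takes
both values. So $D+a=D$, and $a=0$ by (D3). Thus $\tilde Y\to Y$ is an isomorphism.
\end{proof}

The extension $Y\to Z$ is proximal, so $\mi(Y,\Z)=\mi(Z,\Z)=1$ by \cite{M} (see also
\cite[Section 1]{GG}). By Lemma \ref{max}, the elements of the minimal left ideal of
$E(Y,\Z)$ identify $y^0(z)$ with $y^1(z)$ for every $z$. The map $X\to Y$ is a group
extension, by the flip $x\mapsto x+1$. Hence $X$ is at most four-to-one over $Z$.

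For singular $z$, define $c_z\in\{0,1\}^\Z$ by
$$
c_z(0)=0,\qquad c_z(n+1)-c_z(n)=\mathbf 1_{H(z)}(n).
$$
If $x^z\in X$ lies over $y^0(z)$, then the fiber of $X$ over $z$ consists of $x^z$, $x^z+1$,
$x^z+c_z$ and $x^z+c_z+1$.

\begin{lem}\label{count}
Each minimal left ideal $I$ of $E(X,\Z)$ defines a $\{0,1\}$-valued function $\ep_I$ on the
singular points, and the following hold.
\begin{enumerate}
\item The values of $\ep_I$ at one point of each singular orbit determine $I$.
\item A function $\ep$ on a set $\Sigma$ of singular points is the restriction of some $\ep_I$
iff for every finite $\Sigma_0\subset\Sigma$ there are arbitrarily long intervals of $\Z$ on
which $c_z\equiv\ep(z)$ for all $z\in\Sigma_0$.
\item If $\mi(X,\Z)>1$, then $X$ is minimal, and hence strictly PI.
\end{enumerate}
\end{lem}

\begin{proof}
The relation $P_I$ is invariant under the shift and under the flip. It relates only points in
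the same fiber over $Z$, and it never relates $x$ to $x+1$. For $p\in I$, the points $px^z$
and $p(x^z+c_z)$ have the same image in $Y$. So there is a unique value $\ep_I(z)$ with
$(x^z,\ x^z+c_z+\ep_I(z))\in P_I$. These pairs, for one $z$ in each singular orbit, determine
$P_I$, which proves (1).

Finitely many pairs of sequences form a collapsible set iff there are arbitrarily long
intervals on which the two members of each pair agree. With Lemma \ref{max}, this gives (2).

If $X$ is not minimal, it is the disjoint union of a minimal subset and its flip, and both are
isomorphic to $Y$. Then $E(X,\Z)\cong E(Y,\Z)$ and $\mi(X,\Z)=1$. This proves (3).
\end{proof}

\begin{prop}\label{small}
For each $\kappa\in\{2,3,\dots\}\cup\{\aleph_0,\cc\}$ there is a countable set $D$ satisfying
{\rm(D1)--(D3)} for which $\mi(X,\Z)=\kappa$.
\end{prop}

\begin{proof}
For $D=\{0\}$ the conditions are clear. There is one singular orbit, and $c_0(n)$ equals $0$
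for $n\le0$ and $1$ for $n>0$. So $\mi(X,\Z)=2$.

For the other values, let $N$ be a nonempty countable set and let $j:\N\to N$ be onto. Choose
points $z_i$, $i\in N$, in distinct nonzero cosets of $\Z$ in $Z$. Since every tail of $\N$ is
dense in $Z$, there are integers $0<t_1<t_2<\cdots$ with $t_{k+1}-t_k\to\infty$ and
$z_{j(k)}+t_k\to0$. Put
$$
D=\{0\}\cup\{z_{j(k)}+t_k:k\in\N\}.
$$
The only accumulation point of $D$ is $0$, which gives (D3). Near an isolated point $d$ of
$D$, the value $f(z)$ is the parity of $\min\{k:z-d\notin4^kZ\}$. This gives (D1). It also
gives (D2), because $0$ is the only point of $D$ in $\Z$.

The singular orbits are those of $0$ and of the points $z_i$. We have $H(0)=\{0\}$ and
$H(z_i)=\{t_k:j(k)=i\}$. For $n\le0$, all the values $c_0(n)$ and $c_{z_i}(n)$ vanish. For
$t_k<n\le t_{k+1}$ we have $c_0(n)=1$ and
$$
(c_{z_i}(n))_{i\in N}=v_k:=e_{j(1)}+\dots+e_{j(k)}\in\{0,1\}^N,
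$$
where the $e_i$ are the unit vectors. By Lemma \ref{count},
$$
\mi(X,\Z)=1+\big|\{\text{cluster points of the sequence }(v_k)\}\big| .
$$
If $j(2k-1)=j(2k)$ for all $k$ and each value of $j$ is taken infinitely often, the cluster
points are $0$ and the $e_i$. Then $\mi(X,\Z)=|N|+2$, which gives $3,4,\dots$ and $\aleph_0$.
If $N=\N$ and $j$ is chosen so that $(v_k)$ visits every finitely supported vector, then
$\mi(X,\Z)=\cc$.
\end{proof}

\section{A substitution with $2^{\cc}$ minimal left ideals}

We keep the notation of Section \ref{examples}. Let $D$ be the set of $z=\sum_{i\ge0} z_i4^i$
with all digits $z_i$ in $\{0,1,2\}$.

\begin{prop}\label{large}
This set satisfies {\rm(D1)--(D3)}, and $\mi(X,\Z)=2^{\cc}$. Moreover, $X$ is isomorphic to
the subshift of the substitution in Theorem \ref{B}.
\end{prop}

\begin{proof}
Here $f(z)$ is the parity of $1+\min\{i:z_i=3\}$, so (D1) holds. Suppose that $d,d+n\in D$.
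Neither expansion ends in an infinite string of $3$'s, so the two agree from some place $k$
on. If $z\equiv d\pmod{4^k}$, then $z$ and $z+n$ have no digit $3$ before place $k$, and they
agree from there on. This gives (D2). For (D3), suppose that $D+a=D$ with $a=4^ka'$ and
$a'\notin4Z$. As $D\cap4^kZ=4^kD$, we get $D+a'=D$, which is impossible modulo $4$.

Consider points $z$ with $z_i\in\{0,1\}$ for even $i$ and $z_i=0$ for odd $i$. For odd $k$ put
$$
J_k=[3\cdot4^k,\ 3\cdot4^k+4^{k-1}],\qquad s=\sum_{i<k}z_i4^i<4^k/3 .
$$
If $n\in J_k$, then $3\cdot4^k\le s+n<4^{k+1}$. So the elements of $H(z)\cap[0,n)$ correspond
to the integers in $[s,4^{k+1})$ with no digit $3$. There are $3^{k+1}-\sum_{i<k}z_i3^i$ of
these, and hence
$$
c_z(n)=1+\sum_{i<k}z_i\pmod 2\qquad(n\in J_k).
$$
Choosing $z_0,z_2,\dots$ in turn, we obtain for each $A\subset\{0,1,2,\dots\}$ a point
$z^A\in D$ with $c_{z^A}\equiv\mathbf 1_A(l)$ on $J_{2l+1}$ for all $l\ge0$. For a nonprincipal
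ultrafilter $\mathcal U$, the function $z^A\mapsto\lim_{\mathcal U}\mathbf 1_A$ satisfies the
condition in Lemma \ref{count}(2). Different ultrafilters give different functions. Thus
$\mi(X,\Z)=2^{\cc}$, and $X$ is minimal.

Finally, $f(4z+3)=1$, and $f(4z+i)=f(z)+1$ for $i=0,1,2$ and $z\notin D$. Hence the
substitution $0\mapsto1111$, $1\mapsto0001$ sends $y^0(z)$ to $y^0(4z)$ for regular $z$, and
so it maps $Y$ into itself. It also preserves the sum of a word modulo $2$. It therefore lifts
to a map $x\mapsto x'$ of $X$ into itself with $x'_{4n}=x_n$. Recode $X$ by its blocks of
length two, writing $a=00$, $b=11$, $c=01$ and $d=10$. The lifted map becomes
$$
a\mapsto cdcd,\qquad b\mapsto dcdc,\qquad c\mapsto aaac,\qquad d\mapsto bbbd .
$$
This substitution is primitive, and it maps the minimal subshift $X$ into itself. So $X$ is
its subshift.
\end{proof}

\begin{prop}\label{three}
A minimal flow $(X,G)$ which is an at most three-to-one extension of a distal flow has a
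unique minimal left ideal.
\end{prop}

\begin{proof}
Let $I$ and $J$ be minimal left ideals. Proximal pairs lie in fibers, and idempotents preserve
every fiber. So the number of $P_I$-classes in a fiber $\Phi$ is $|uX\cap\Phi|$, where $u\in I$
is an idempotent. Some idempotent of $J$ has the same range as $u$, so $P_J$ has the same
number of classes in $\Phi$.

This number determines the partition of $\Phi$, unless the $P_I$-classes have the form
$\{x,x'\}$ and $\{y\}$. In that case choose an idempotent $v\in I$ with $vx=x$. Since
$(y,vy)\in P_I$, we have $vy=y$. So the pair $(x,y)$ is almost periodic, and hence not
proximal. The same holds for $(x',y)$. Therefore $P_J$ induces the same partition of $\Phi$.
Thus $P_I=P_J$, and $I=J$ by Lemma \ref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\kappa=1$ take the subshift $Y$ associated with $D=\{0\}$. The other values are provided
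by Propositions \ref{small} and \ref{large}, together with Lemma \ref{count}(3). The last
assertion is Proposition \ref{three}.
\end{proof}

\end{document}
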